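\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\N}{\mathbf{N}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ph}{\widehat{\mathrm{P}}}
\newcommand{\ex}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cvloi}{\quad\mathop{\longrightarrow}^{(d)}_{n\to\infty}\quad}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Fires on arbitrary trees and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a finite graph are examined in random order. Each is ignited with probability $p$ and made fireproof otherwise, and only fireproof edges stop the fires. This model has so far been solved on particular families of random trees. We first locate its phase transition on every finite connected graph and, on every tree, the thresholds for a giant fireproof component and for a macroscopic fire. We then determine all the limit laws that can occur on trees for the proportion of fireproof vertices and the sizes of the fires: they are exactly those of a continuum fire on a marked limit tree. We finally give a necessary and sufficient condition under which the convergence of a sequence of trees carries over to their fires and their cut-trees.
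\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a connected graph with $n\ge2$ vertices and $m$ edges, let $p\in(0,1)$, and put $\lambda=p/(1-p)$. All edges are flammable at the start, and they are examined one at a time in a uniform random order. An edge which is still flammable when examined is made fireproof with probability $1-p$. With probability $p$ it is ignited, and its whole connected component of flammable edges burns. A vertex is \emph{burnt} if it belongs to a burnt edge, and \emph{fireproof} otherwise. We write $I_n$ for the number of fireproof vertices, $f_n$ for the size of the largest connected set of fireproof vertices, and $b^\downarrow_n=(b^\downarrow_{n,1},b^\downarrow_{n,2},\dots)$ for the numbers of vertices of the burnt components, in non-increasing order. We are interested in sequences of graphs, possibly random, with $p=p_n$ and $n\to\infty$.

Bertoin \cite{B12} introduced this model and found a phase transition at $p_n\asymp n^{-1/2}$ on uniform labelled trees, where the components were then studied by Marzouk \cite{M1}. On random recursive trees, Marzouk \cite{M2} found one at $p_n\asymp\ln n/n$, with a very different critical behaviour. He also showed that, for general trees, such a transition amounts to a limit theorem for the \emph{cut-tree}, which records the genealogy of the components when the edges are removed in random order. Limit theorems for cut-trees and their variants have been established family by family \cite{BM,B15,Ber,BW,Di}. This leaves three questions for a general tree: where is the transition, what can happen at the transition, and when does the scaling limit of the tree decide what happens? We answer all three, and the first one for every graph.

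Write $\P_u$ for bond percolation on $G$ with parameter $u$. For a non-empty set $S$ of vertices, let
\[
H(S)=\sum_{e}\int_0^1\P_u(\text{the cluster of $e$ meets $S$}\mid e\text{ is open})\,\d u .
\]
If $G$ is a tree with graph distance $d$, and $S$ is connected, this reads
\begin{equation}\label{e:Htree}
H(S)=|S|-1+\sum_{w\notin S}\frac1{d(w,S)} .
\end{equation}

\begin{thm}\label{t:threshold}
For every finite connected graph, every $p$ and every $S$,
\[
\ex^{-\lambda H(S)}\le\P(\text{all the vertices of $S$ are fireproof})\le\frac1{1+\lambda H(S)} .
\]
\end{thm}

Throughout, $z_1,z_2,\dots$ are independent uniform vertices. In a tree, $[z,z']$ is the path from $z$ to $z'$.

\begin{cor}\label{c:thresholds}
The following equivalences hold, all limits being in probability.
\begin{enumerate}
\item For any sequence of graphs, $I_n/n\to1$ if and only if $\lambda_nH(z_1)\to0$, and $I_n/n\to0$ if and only if $\lambda_nH(z_1)\to\infty$.
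\item For any sequence of trees, $f_n/n\to1$ if and only if $\lambda_nH([z_1,z_2])\to0$, and $f_n/n\to0$ if and only if $\lambda_nH([z_1,z_2])\to\infty$.
\item For any sequence of trees, $b^\downarrow_{n,1}/n\to0$ if and only if $d(z_1,z_2)/(\lambda_nn)\to\infty$.
\end{enumerate}
\end{cor}

The three thresholds are different in general. On a path, for instance, they are at $\lambda_n$ of order $1/\ln n$, $1/n$ and $1$ respectively.

We next describe the limit objects. A \emph{tree array} is an exchangeable random pseudo-metric $\rho$ on $\N$, with values in $[0,\infty]$, such that every finite set on which $\rho$ is finite embeds isometrically in a real tree. The distances between independent points of a random measured real tree form a tree array. So does a metric which is constant off the diagonal. By de Finetti's theorem, the \emph{energy}
\[
\En_i=\lim_{N\to\infty}\frac1N\sum_{j\le N,\,j\ne i}\frac1{\rho(i,j)}
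\]
exists almost surely in $[0,\infty]$. A \emph{marked tree array} is a jointly exchangeable pair $(\rho,\varphi)$, where $\rho$ is a tree array and $\varphi_i\in[0,1]$ vanishes whenever $\En_i=\infty$.

The points of a tree array span a forest of real trees. Given $(\rho,\varphi)$, cut this forest at the atoms of a Poisson process with unit intensity per unit length and unit time. Let $\tau(i,j)$ be the time of the first cut between $i$ and $j$; it is $0$ if $\rho(i,j)=\infty$, and $\infty$ if $\rho(i,j)=0$. Let $\Gamma_1<\Gamma_2<\cdots$ be an independent Poisson process with rate $1$. At time $\Gamma_j$ the point $2j$ is ignited, and the odd points are used to measure the damage. Precisely, we set
\[
J_i=\inf\{j\ge1:\Gamma_j<\tau(2i-1,2j)\}\in\N\cup\{\infty\},
\]
\[
\beta_j=\lim_{N\to\infty}\frac1N\sum_{i\le N}\one_{\{J_i=j\}},
\qquad
\iota=\lim_{N\to\infty}\frac1N\sum_{i\le N}\varphi_{2i-1}\one_{\{J_i=\infty\}} .
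\]
We call $(\iota,\beta^\downarrow)$ the \emph{fire on $(\rho,\varphi)$}, where $\beta^\downarrow$ is the sequence $(\beta_j)$ in non-increasing order. The mark of a point is its chance of escaping the microscopic fires, which are invisible at the scale of $\rho$.

\begin{thm}\label{t:main}
\leavevmode
\begin{enumerate}
\item Let $T_n$ be any random tree with $n$ vertices, and let $p_n$ be arbitrary. Every subsequence has a further subsequence along which the distances $d(z_i,z_j)/(\lambda_nn)$ converge in distribution to a tree array $\rho$, and
\begin{equation}\label{e:main}
n^{-1}(I_n,b_n^\downarrow)\cvloi(\iota,\beta^\downarrow)\qquad\text{in }[0,1]\times\ell^2,
\end{equation}
where the limit is the fire on $(\rho,\varphi)$ for some marks $\varphi$.
\item Conversely, for every marked tree array there are random trees $T_n$ such that \eqref{e:main} holds with $p_n=n^{-2/3}$.
\end{enumerate}
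\end{thm}

The marks are identified in Theorem \ref{t:sparse} below, which shows that the same splitting into macroscopic and microscopic fires occurs on all graphs with bounded average degree.

Our last result says when the marks are trivial. Remove the edges of $T_n$ in a uniform random order. Let $X_n(z,z')$ be the number of edges removed from the component of $z$ up to the separation of $z$ from $z'$, and let $X_n(z,z)$ be the number needed to isolate $z$. Up to an additive error of one, these are the heights of the branch points and of the leaves of the cut-tree. For a tree array and odd $i,i'$, the analogous quantity is
\[
L(i,i')=\lim_{N\to\infty}\frac1N\sum_{j\le N}\tau(i,2j)\wedge\tau(i,i').
\]

\begin{thm}\label{t:invariance}
Let $p_n\to0$. Suppose that the distances $d(z_i,z_j)/(p_nn)$ in $T_n$ converge in distribution to a tree array $\rho$ with $\En_1<\infty$ almost surely. Then the following are equivalent.
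\begin{enumerate}[label=(\alph*)]
\item The convergence \eqref{e:main} holds with all marks equal to $1$.
\item The variables $p_nX_n(z_i,z_{i'})$, for odd $i$ and $i'$, converge jointly in distribution to $L(i,i')$.
\item For every $\eta>0$,
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\P\Bigg(\sum_{w:\,0<d(z_1,w)\le\varepsilon p_nn}\frac{p_n}{d(z_1,w)}>\eta\Bigg)=0 .
\]
\end{enumerate}
\end{thm}

Thus a limit theorem for the cut-tree requires only the scaling limit of the tree and an estimate on the distance between two vertices. Condition (c) is unchanged when $p_n$ is multiplied by a constant, so it covers the whole critical window.

Two problems are not solved here. We find the threshold for a giant fireproof component in a tree, but not the limit law of $f_n/n$ at that threshold. Also, for graphs with cycles we have no counterpart of the converse in Theorem \ref{t:main}.

Several ideas come from the study of node isolation, which goes back to Meir \& Moon \cite{MM}. The sum \eqref{e:Htree} for a single vertex is the mean isolation number computed by Janson \cite{J06}. He also proved a limit theorem for the isolation of the root of deterministic trees whose contour functions converge uniformly, under an integrability condition of the same kind as (c). Berzunza \cite{Ber} used such a condition for cut-trees of trees with small heights. Poisson cutting of real trees is due to Aldous \& Pitman \cite{AP}, and the expression of cut-tree distances as time integrals of masses to Bertoin \& Miermont \cite{BM}; see \cite{LVW} for continuity properties of pruning. Tree arrays are a version, with infinite distances allowed, of the dendrons of Elek \& Tardos \cite{ET}; many examples are worked out in \cite{J21}. The upper bound in Theorem \ref{t:threshold} is an instance of the comparison of a ``new better than used'' lifetime with an exponential one \cite{BP}. What is new is that no assumption is made on the graph, that microscopic fires are shown to decouple from macroscopic ones, and that the resulting description is complete on trees.

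Section \ref{s:general} relates fires to percolation and proves Theorem \ref{t:threshold}. Section \ref{s:density} treats sparse graphs. Theorem \ref{t:main} is deduced in Section \ref{s:trees}, and Theorem \ref{t:invariance} in Section \ref{s:cut}.

\section{Percolation and fires}\label{s:general}

\subsection{General results}

In this section the graph $G$ is fixed. We construct the dynamics in continuous time, with a unit of time such that ignitions occur at total rate $1$. Put $\ell=\lambda m$. Each edge carries an independent Poisson process of \emph{cuts} with rate $1/\ell$, and $G(s)$ is the spanning subgraph formed by the edges with no cut in $[0,s]$. Its components are called \emph{clusters}. Independently, the $j$-th \emph{ignition} occurs at time $\Gamma_j$ on a uniform edge $y_j$. We say that it \emph{reaches} a vertex $x$ if $y_j$ is an edge of the cluster of $x$ in $G(\Gamma_j)$. This notion does not take earlier ignitions into account.

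On each edge, ignitions have rate $1/m$, so the first event is an ignition with probability $\lambda/(1+\lambda)=p$. These first events occur in a uniform order, independent of their types, and they define the fire dynamics. As clusters only split over time, a cluster which receives an ignition is either contained in one which received an ignition earlier, or disjoint from all of those. In the second case it is exactly the flammable component which burns. Hence a vertex is burnt if and only if some ignition reaches it. If $b_{n,j}$ is the number of vertices which are first reached by the $j$-th ignition, then the non-zero $b_{n,j}$ are the sizes of the burnt components.

Let $m\,a_s(S)$ be the number of edges in the clusters of $G(s)$ which meet $S$. It is non-increasing in $s$. Given the cuts, the ignitions which reach some vertex of $S$ form a Poisson process with intensity $a_s(S)\,\d s$. For $K\ge0$, set
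\[
A^K=\int_K^\infty a_s(S)\,\d s,\qquad h^K(S)=\E[A^K],\qquad\varphi^K(S)=\E[\exp(-A^K)] .
\]
Thus $\varphi^K(S)$ is the probability that no ignition after time $K$ reaches $S$, and $\varphi^0(S)$ is the probability that $S$ is fireproof. The graph $G(s)$ is a percolation with parameter $u=\ex^{-s/\ell}$, and this change of variable gives
\[
h(S):=h^0(S)=\lambda H(S).
\]

\begin{lem}\label{l:nbu}
For every $K\ge0$, we have $\varphi^0(S)\,h^K(S)\le1-\varphi^K(S)\le h^K(S)$.
\end{lem}

\begin{proof}
The second inequality follows from $1-\ex^{-t}\le t$. For the first, write
\[
1-\exp(-A^K)=\int_K^\infty a_s(S)\exp(-A^s)\,\d s .
\]
Erasing the cuts in $[0,s]$ can only enlarge the clusters at later times. It therefore replaces $A^s$ by a larger variable, which is independent of $G(s)$ and distributed as $A^0$. Consequently $\E[\exp(-A^s)\mid G(s)]\ge\varphi^0(S)$, and it remains to take expectations.
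\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
The lower bound is Jensen's inequality. The upper bound is the first inequality of Lemma \ref{l:nbu} with $K=0$.
\end{proof}

\begin{rem}
Both bounds are asymptotically sharp. The lower one is approached by the centre of a large star. The upper one is approached by a vertex joined to the centre of a star with $n$ leaves by a path of length $\sqrt n$.
\end{rem}

The next lemma shows that late ignitions act almost independently on vertices which have already been separated.

\begin{lem}\label{l:indep}
Fix vertices $x_1,\dots,x_k$ and $R\ge0$. Let $N_i$ be the event that no ignition after time $R$ reaches $x_i$. Then
\[
0\le\P\Big(\bigcap_{i\le k}N_i\Big)-\prod_{i\le k}\varphi^R(x_i)\le\sum_{i<i'}\P\big(x_i\leftrightarrow x_{i'}\text{ in }G(R)\big).
\]
\end{lem}

\begin{proof}
Let $B$ and $B'$ be the complements of $N_1$ and of $N_2\cap\dots\cap N_k$. By induction, it suffices to prove that
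\[
0\le\P(B\cap B')-\P(B)\P(B')\le\sum_{i>1}\P\big(x_1\leftrightarrow x_i\text{ in }G(R)\big).
\]
Both events are increasing in the ignitions and in the times of the first cuts, so the lower bound is Harris's inequality. Next, condition on the cluster $C$ of $x_1$ in $G(R)$, and suppose that it contains no other $x_i$. Then $B$ depends only on the cuts and ignitions on $C$ after time $R$. The event $B'$ depends only on the edges with no endpoint in $C$, whose law is not affected by the conditioning. So the two events are conditionally independent, and the conditional probability of $B'$ is at most $\P(B')$ by monotonicity. The upper bound follows.
\end{proof}

\subsection{The case of trees}

Suppose that $G$ is a tree and that $S$ is connected. An edge inside $S$ contributes $1$ to $H(S)$. An edge outside $S$ whose far endpoint is $w$ contributes $\int_0^1u^{d(w,S)-1}\d u$. This proves \eqref{e:Htree}. In the same way, with $\rho_n=d/\ell$,
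\begin{equation}\label{e:hK}
h^K(x)=\frac1m\sum_{w\ne x}\frac{\exp(-K\rho_n(x,w))}{\rho_n(x,w)} .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:thresholds}(i) and (ii)]
The mean of $I_n/n$ is the probability that $z_1$ is fireproof, so (i) follows from Theorem \ref{t:threshold}. For (ii), let $Q$ be the sum of the squares of the sizes of the fireproof components, divided by $n^2$. Then $(f_n/n)^2\le Q\le f_n/n$. Moreover $\E[Q]$ is the probability that all the vertices of $[z_1,z_2]$ are fireproof, and Theorem \ref{t:threshold} applies again.
\end{proof}

\section{Macroscopic and microscopic fires}\label{s:density}

Let $G_n$ be a random connected graph with $n$ vertices and at most $Dn$ edges, where $D$ is a constant. The functions $h_n$, $h_n^K$ and $\varphi_n^K$ are computed conditionally on $G_n$. Let $x_1,x_2,\dots$ be independent uniform vertices. For an edge $y$, let $\tau_n(x,y)$ be the time at which $y$ ceases to be an edge of the cluster of $x$. We assume that
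\begin{equation}\label{e:hyp}
\big(\tau_n(x_i,y_j),\,h_n(x_i),\,\varphi_n^K(x_i)\big)_{i,j,K\in\N}\cvloi\big(\tau_{ij},\,h_i,\,\varphi_i^K\big)_{i,j,K\in\N},
\end{equation}
with coordinates in $[0,\infty]$. By compactness, this always holds along subsequences. Take $(\Gamma_j)$ independent of the limit, put $\Gamma_\infty=\infty$, and set
\begin{equation}\label{e:marks}
J_i=\inf\{j:\Gamma_j<\tau_{ij}\},\qquad\varphi_i=\one_{\{h_i<\infty\}}\lim_{K\to\infty}\varphi_i^K,
\end{equation}
where the limit is non-decreasing. The pairs $(J_i,\varphi_i)$ are exchangeable. Let $\beta_j$ and $\iota$ be the limiting averages over $i$ of $\one_{\{J_i=j\}}$ and of $\varphi_i\one_{\{J_i=\infty\}}$.

\begin{thm}\label{t:sparse}
Under \eqref{e:hyp}, we have
\[
n^{-1}\big(I_n,(b_{n,j})_{j\ge1}\big)\cvloi\big(\iota,(\beta_j)_{j\ge1}\big)\qquad\text{in }[0,1]\times\ell^2 .
\]
\end{thm}

The mark $\varphi_n^K(x)$ depends only on the graph and the vertex. So the randomness of the dynamics survives in the limit only through the first ignitions and the cuts which precede them. All later fires obey a law of large numbers.

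\begin{proof}
The proof is by the method of moments, in four steps.

\textsc{Step 1: Reduction to sampled vertices.}
Let $J_{n,i}$ be the index of the first ignition which reaches $x_i$. Fix integers $0\le k\le k'$ and $j_{k+1},\dots,j_{k'}\ge1$, and let $j^*$ bound the latter. Consider the event
\[
F_n=\{J_{n,i}=\infty\text{ for }i\le k,\ \ J_{n,i}=j_i\text{ for }k<i\le k'\}.
\]
Its probability is the mixed moment $\E[(I_n/n)^k\prod_{i>k}(b_{n,j_i}/n)]$. Let $F$ be the same event for the limiting indices $J_i$. By de Finetti's theorem, the corresponding moment of $(\iota,(\beta_j))$ is $\E[\one_F\prod_{i\le k}\varphi_i]$. All variables are bounded, so convergence in the product topology will follow from
\begin{equation}\label{e:moments}
\lim_{n\to\infty}\P(F_n)=\E\Big[\one_F\prod_{i\le k}\varphi_i\Big].
\end{equation}

Fix $K,R\in\N$. Let $F_n^K$ be the event that no ignition up to time $K$ reaches $x_1,\dots,x_k$, and that $J_{n,i}=j_i$ and $\Gamma_{j_i}\le K$ for $k<i\le k'$. It is determined by the cuts and ignitions up to time $K$. Define $F^K$ in the same way for the limit. For $i\le k$, let $N_i$ be the event that no ignition after time $K+R$ reaches $x_i$. Then $F_n$ coincides with $F_n^K\cap N_1\cap\dots\cap N_k$ outside the event
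\begin{equation}\label{e:window}
\{\Gamma_{j^*}>K\}\cup\bigcup_{i\le k}\{K<\Gamma_{J_{n,i}}\le K+R\}.
\end{equation}

\textsc{Step 2: Late fires forget early cuts.}
Write $\Ph$ for the conditional probability given $G_n$ and the $x_i$. Let $\alpha_i(s)$ be the mean of $a_s(x_i)$ under $\Ph$. This function is non-increasing and has integral $h_n(x_i)$, so
\begin{equation}\label{e:alpha}
\alpha_i(s)\le h_n(x_i)/s .
\end{equation}
Define $N_i'$ as $N_i$, but after erasing all the cuts in $[0,K]$. Then $N_i'\subset N_i$. After this erasure, the mean of $a_s(x_i)$ for $s\ge K$ is $\alpha_i(s-K)$. Counting the additional ignitions which reach $x_i$, we get
\[
\Ph(N_i\setminus N_i')\le\int_{K+R}^\infty\big(\alpha_i(s-K)-\alpha_i(s)\big)\d s=\int_R^{K+R}\alpha_i(s)\,\d s\le\frac{Kh_n(x_i)}{R}.
\]
The events $N_i'$ are independent of $F_n^K$ under $\Ph$, and they have the same joint law as the events of Lemma \ref{l:indep}. Therefore
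\begin{equation}\label{e:decouple}
\bigg|\Ph\Big(F_n^K\cap\bigcap_{i\le k}N_i\Big)-\Ph(F_n^K)\prod_{i\le k}\varphi_n^R(x_i)\bigg|
\le\sum_{i\le k}\frac{Kh_n(x_i)}{R}+\sum_{i<i'\le k}\Ph\big(x_i\leftrightarrow x_{i'}\text{ in }G_n(R)\big).
\end{equation}
The cluster of $x_i$ at time $R$ has at most $1+Dn\,a_R(x_i)$ vertices. By \eqref{e:alpha}, the average over $x_{i'}$ of the last probability is thus at most $1/n+Dh_n(x_i)/R$.

\textsc{Step 3: Passage to the limit.}
Fix $M\ge1$ and a continuous function $\chi:[0,\infty]\to[0,1]$ which equals $1$ on $[0,M]$ and $0$ on $[2M,\infty]$. Put $W_n=\prod_{i\le k}\chi(h_n(x_i))$. If $W_n<1$, then $h_n(x_i)>M$ for some $i\le k$, and Theorem \ref{t:threshold} gives $\Ph(F_n)\le1/M$. Hence
\[
\big|\P(F_n)-\E[W_n\Ph(F_n)]\big|\le1/M .
\]
On the other hand, the right-hand side of \eqref{e:decouple}, multiplied by $W_n$, has mean at most $2kKM/R+k^2(1/n+2DM/R)$.

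The event $F_n^K$ and the event \eqref{e:window} are determined by $(\Gamma_j)$ and by the comparisons $\Gamma_j<\tau_n(x_i,y_j)$, for $i\le k'$ and the finitely many $j$ with $\Gamma_j\le K+R$. Each $\Gamma_j$ has a continuous law and is independent of the array, so \eqref{e:hyp} allows us to pass to the limit in these events. We obtain
\begin{multline*}
\limsup_{n\to\infty}\bigg|\P(F_n)-\E\Big[\one_{F^K}\prod_{i\le k}\chi(h_i)\varphi_i^R\Big]\bigg|\\
\le\frac1M+\P(\Gamma_{j^*}>K)+k\,\P(K<\Gamma_{J_1}<\infty)+\frac{2kM(K+kD)}{R}.
\end{multline*}
Now let $R\to\infty$, then $K\to\infty$, then $M\to\infty$. The right-hand side tends to $0$. The expectation tends to $\E[\one_F\prod_{i\le k}\varphi_i]$ by dominated convergence, which proves \eqref{e:moments}.

\textsc{Step 4: Late fires are small.}
Suppose that $x_1$ and $x_2$ are first reached by the same ignition, and that it occurs after time $K$. Then $x_2$ lies in the cluster of $x_1$ at time $K$, and $x_1$ has not been reached by then. Given the cuts and $x_1$, the latter event has probability at most $\exp(-Ka_K(x_1))$. So
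\[
\E\Big[\sum_{j:\,\Gamma_j>K}(b_{n,j}/n)^2\Big]\le\E\Big[\Big(\frac1n+Da_K(x_1)\Big)\ex^{-Ka_K(x_1)}\Big]\le\frac1n+\frac DK .
\]
Since $\sum_jb_{n,j}\le n$, the mean of $\sum_{j>r}(b_{n,j}/n)^2$ is at most $\P(\Gamma_r\le K)+1/n+D/K$ for every $r$. This bound is small when $K$, then $r$ and $n$, are large. The convergence therefore holds in $\ell^2$.
\end{proof}

\section{The possible limits on trees}\label{s:trees}

We return to trees, for which $m=n-1$ and $\rho_n=d/\ell$ with $\ell=\lambda_n(n-1)$. For two vertices, let $\tau_n(z,z')$ be the time of the first cut on $[z,z']$.

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Pass to a subsequence along which the array formed by the variables $\rho_n(z_i,z_j)$, $h_n(z_i)$ and $\varphi_n^K(z_i)$ converges in distribution. The limit is exchangeable, and its distances form a tree array $\rho$, because the four-point condition which characterises tree metrics is closed. Define the marks $\varphi_i$ by \eqref{e:marks}.

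We first check that $(\rho,\varphi)$ is a marked tree array. By \eqref{e:hK}, for every $M>0$,
\[
h_n(z_1)\ge\E\big[M\wedge\rho_n(z_1,z_2)^{-1}\bigm|T_n,z_1\big]-M/n .
\]
The average of $M\wedge\rho_n(z_1,z_j)^{-1}$ over $2\le j\le N+1$ is within $M/\sqrt N$ of this conditional expectation in $L^2$. Letting $n$, $N$ and $M$ tend to infinity in this order, we find $h_1\ge\En_1$. So $\varphi_1=0$ when $\En_1=\infty$.

We next show that the times $\tau_n(z_i,z_j)$ converge to the times $\tau(i,j)$, jointly with the array above. By Skorokhod's theorem, we may assume that this array converges almost surely. Consider the subtree spanned by $z_1,\dots,z_k$, divided into segments by these vertices and its branch points. The first cuts on the segments occur at independent exponential times, whose rates are the $\rho_n$-lengths of the segments. Any subsequence has a further one along which the shape of the subtree is constant and these lengths converge in $[0,\infty]$. The cut times then converge in law, a segment of infinite length being cut at time $0$ and one of zero length never. The resulting separation times are those of the forest spanned by $1,\dots,k$ for $\rho$, as claimed.

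It remains to replace ignited edges by vertices. Root $T_n$ at a vertex, and let $w_j$ be the endpoint of $y_j$ farther from the root. It is uniform among the other vertices, so we may arrange that $w_j=z_{2j}$ with probability $1-1/n$. We have $\tau_n(x,y_j)=\tau_n(x,w_j)$ unless $w_j$ lies on the path from $x$ to the root and $y_j$ is cut before all the edges of $[x,w_j]$. This exceptional event has probability at most
\[
\frac1{n-1}\sum_{r=0}^{n-1}\frac1{r+1}\longrightarrow0 .
\]
Hence \eqref{e:hyp} holds with $x_i=z_{2i-1}$ and $\tau_{ij}=\tau(2i-1,2j)$. We conclude by Theorem \ref{t:sparse}, since ranking is continuous on the non-negative sequences in $\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:thresholds}(iii)]
Work along a subsequence as above. If $\rho(1,2)=\infty$ almost surely, then all the $J_i$ are infinite and all the $\beta_j$ vanish. Otherwise,
\[
\E[\beta_1]=\P(\Gamma_1<\tau(1,2))=\E\big[(1+\rho(1,2))^{-1}\big]>0 .\qedhere
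\]
\end{proof}

For the converse, we hang many brooms on a discretisation of the tree spanned by the array. The skeleton produces the macroscopic fires, and the sizes of the brooms are tuned to produce the marks.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Let $(\rho,\varphi)$ be a marked tree array. With $p_n=n^{-2/3}$, we have $\lambda\sim n^{-2/3}$ and $\ell\sim n^{1/3}$. Let $N=N(n)$ tend to infinity slowly enough for all that follows.

Take the forest spanned by the points $1,\dots,N$, and join its components into a tree by arcs of length $N$. Divide it into segments by these points and its branch points. Replace each segment of length $t$ by a path with $\lceil\ell t\rceil$ edges. This gives the \emph{skeleton}, with vertices $v_1,\dots,v_N$ corresponding to the points. If $N$ grows slowly enough, it has at most $n/N^2$ vertices with probability tending to $1$. On the complementary event, we let $T_n$ be a path.

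Let $g(\sigma)=(1-\ex^{-\sigma})/\sigma$, a decreasing bijection from $[0,\infty]$ to $[0,1]$. Let $\sigma_i$ be the point of $[1/N,N]$ closest to $g^{-1}(\varphi_i)$. A \emph{broom} at $v_i$ is a path with $\lceil\ell/\sqrt N\rceil$ edges, starting at $v_i$, at the end of which are attached $s_i=\lceil\sigma_i/\lambda\rceil$ leaves. Attach to each $v_i$ as many brooms as possible using at most $n/N-n/N^2$ new vertices. Arrange the remaining vertices in a path attached to $v_1$. This defines $T_n$.

A broom has at most $2Nn^{2/3}$ vertices, and the proportion of them which are not leaves is $O(Nn^{-1/3})$. So the brooms at each $v_i$ have $(1-O(1/N))n/N$ leaves, and only $O(n/N)$ vertices of $T_n$ are not such leaves. With high probability, $z_1,\dots,z_k$ are therefore leaves of brooms at $k$ distinct, asymptotically uniform points $v_i$. By exchangeability, their rescaled distances and the marks of these points converge jointly to $(\rho,\varphi)$.

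It remains to compute the marks \eqref{e:marks}. Let $x$ be a leaf of a broom at $v_i$, and call \emph{head} the set of the $s_i$ leaf edges of this broom. The edge of $x$ has a uniform rank in the head. So the probability that no ignition on the head reaches $x$ is
\[
\frac1{s_i}\sum_{r=1}^{s_i}(1-p_n)^r=g(\sigma_i)+o(1)=\varphi_i+o(1).
\]
For fixed $K$, the probability of an ignition on the head before time $K$ is at most $Ks_i/m\to0$. The contribution of the head to $h_n(x)$ is $\sigma_i/2+o(1)$.

We bound the contribution of the other edges to $h_n^K(x)$ by \eqref{e:hK}. The handle of the broom gives $O(\lambda\ln n)$. Vertices outside the broom are at rescaled distance at least $N^{-1/2}$ from $x$. Hence the other brooms at $v_i$, and all the vertices outside the broom of $x$ which are not leaves of brooms, give $O(N^{-1/2})$. For $j\ne i$, the brooms at $v_j$ are at rescaled distance at least $\rho(i,j)$ if this is finite, and at least $N$ otherwise. The total contribution is thus at most
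\[
o(1)+\frac2N\sum_{j\le N,\,j\ne i}\frac{\ex^{-K\rho(i,j)}}{\rho(i,j)} .
\]
For a uniform index $i$, this has the same law as for $i=1$, jointly with the mark and the energy. For $i=1$, it converges almost surely as $n\to\infty$. On $\{\En_1<\infty\}$, the limit is finite for $K=0$ and tends to $0$ as $K\to\infty$, by de Finetti's theorem and dominated convergence.

If the prescribed mark is positive, then the energy is finite by definition, and $\sigma_i$ stays bounded. In that case the limit of $h_n(x)$ is finite. Since ignitions outside the head change $\varphi_n^K(x)$ by at most their contribution to $h_n^K(x)$, formula \eqref{e:marks} returns the prescribed mark. If the prescribed mark is $0$, then $\sigma_i\to\infty$, so $h_n(x)\to\infty$ and \eqref{e:marks} returns $0$. Every subsequential limit in the proof of part (i) is therefore distributed as $(\rho,\varphi)$, and \eqref{e:main} follows.
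\end{proof}

\section{On the cut-tree of a large tree}\label{s:cut}

\begin{proof}[Proof of Theorem \ref{t:invariance}]
Here $\lambda_n\sim p_n$. Let $S_n^\varepsilon$ be the part of the sum \eqref{e:hK} for $h_n^0(z_1)$ which comes from the vertices with $\rho_n(z_1,w)\le\varepsilon$. Then $h_n^K(z_1)\le S_n^\varepsilon+\ex^{-K\varepsilon}/\varepsilon$ for every $K\ge0$, and $S_n^\varepsilon\le\ex\,h_n^K(z_1)$ when $K\varepsilon\le1$. So (c) is equivalent to
\begin{equation}\label{e:late}
\lim_{K\to\infty}\limsup_{n\to\infty}\P\big(h_n^K(z_1)>\eta\big)=0\qquad\text{for every }\eta>0,
\end{equation}
and it implies that $h_n(z_1)$ is tight.

We record two facts about the limit. Given $\rho$, the time $\tau(1,2j)$ has mean $1/\rho(1,2j)$, so Fatou's lemma gives $\E[L(1,1)\mid\rho]\le\En_1$. In particular $L(1,1)<\infty$ almost surely. Next, for any marks, the pairs $(\tau(1,2j),\varphi_1)$ are exchangeable in $j$. Given their de Finetti measure, $\varphi_1$ is constant and the times are independent with mean $L(1,1)$. The number of $j$ with $\Gamma_j<\tau(1,2j)$ is then Poisson with mean $L(1,1)$. Hence
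\begin{equation}\label{e:mean}
\E[\iota]=\E\big[\varphi_1\exp(-L(1,1))\big].
\end{equation}

\emph{(c) implies (a).} By tightness, $h_1<\infty$ in every subsequential limit. By Lemma \ref{l:nbu} and \eqref{e:late}, $\varphi_1^K\to1$ as $K\to\infty$. So all the marks equal $1$, and the proof of Theorem \ref{t:main}(i) gives (a).

\emph{(c) implies (b).} Let $Y_s(z)$ be the number of edges which have been cut by time $s$ while belonging to the cluster of $z$. It jumps at rate $m\,a_s(z)/\ell=a_s(z)/\lambda_n$. So
\[
\lambda_nY_s(z)-\int_0^sa_u(z)\,\d u
\]
is a martingale with second moment at most $\lambda_ns$, and it tends to $0$ uniformly on compact sets in probability. We have $X_n(z,z')=Y_{\tau_n(z,z')}(z)$, with $\tau_n(z,z)=\infty$. Given the tree and $z$, the variable $\lambda_n(Y_\infty(z)-Y_K(z))$ has mean $h_n^K(z)$, so it is negligible for large $K$ by \eqref{e:late}. It is therefore enough to consider, for fixed $K$,
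\[
\int_0^{K\wedge\tau_n(z_i,z_{i'})}a_u(z_i)\,\d u=\frac1m\sum_y\tau_n(z_i,y)\wedge\tau_n(z_i,z_{i'})\wedge K,
\]
where the sum is over all edges. The corresponding average over $y_1,\dots,y_N$ is within $K/\sqrt N$ of this quantity in $L^2$. As shown in Section \ref{s:trees}, these averages converge jointly in distribution to
\[
\frac1N\sum_{j\le N}\tau(i,2j)\wedge\tau(i,i')\wedge K .
\]
As $N\to\infty$ and then $K\to\infty$, the latter tends almost surely to $L(i,i')$. This proves (b).

\emph{Each of (a) and (b) implies (c).} The vertex $z_1$ is fireproof if and only if the $X_n(z_1,z_1)$ edges removed in order to isolate it are all made fireproof. So $\E[I_n/n]=\E[(1-p_n)^{X_n(z_1,z_1)}]$. Under (b), this converges to $\E[\exp(-L(1,1))]$. Under (a), the same holds by \eqref{e:mean}.

Consider now any subsequential limit $(\rho,\varphi)$ as in the proof of Theorem \ref{t:main}(i). Comparing with \eqref{e:mean}, and using $L(1,1)<\infty$, we see that $\varphi_1=1$ almost surely. This means that $h_1<\infty$ and $\varphi_1^K\to1$. By Lemma \ref{l:nbu} and Theorem \ref{t:threshold},
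\[
h_n^K(z_1)\le\exp(h_n(z_1))\big(1-\varphi_n^K(z_1)\big).
\]
So \eqref{e:late} holds along this subsequence. Every subsequence has a further one of this kind, and $h_n^K$ is non-increasing in $K$, so \eqref{e:late} holds along the whole sequence.
\end{proof}

We close by checking the criterion on the two families for which the answer was known.

\begin{rem}
Let $T_n$ be a critical Galton--Watson tree with finite non-zero variance, conditioned to have $n$ vertices, and let $p_n=c/\sqrt n$. The rescaled distances converge to those of a multiple of the Brownian tree \cite{Al}. By \cite{DJ}, the mean number of pairs of vertices at distance $k\ge1$ is at most $Cnk$. The sum in (c) thus has mean $O(\varepsilon)$, and Fatou's lemma shows that the energy is finite. Theorem \ref{t:invariance} gives the convergence of the cut-tree established in \cite{BM}, and that of the fires.
\end{rem}

\begin{rem}
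Let $T_n$ be a random recursive tree and $p_n=c\ln n/n$. The distance between two uniform vertices is asymptotic to $2\ln n$ (see \cite{J21}), so $\rho=2/c$ off the diagonal. A path consists of two increasing arms which start from its smallest vertex, and a vertex $v$ chooses a given parent with probability $1/(v-1)$. Summing over paths, the mean number of vertices at distance $k$ from $z_1$ is at most $(2+2\ln n)^k/k!$. For small $\varepsilon$, the sum of these bounds over $k\le\varepsilon c\ln n$ is $O(\sqrt n)$, so (c) holds.

The array spans a star with legs of length $1/c$. Let $\Gamma$ be the time of the first ignition whose leg is uncut. This ignition burns a proportion $\ex^{-\Gamma/c}$ of the mass, and the others burn none. Since $\P(\Gamma>s)=\exp(-c(1-\ex^{-s/c}))$, the variable $\iota=1-\ex^{-\Gamma/c}$ is the minimum of $1$ and an exponential variable with rate $c$. This is the critical law found in \cite{M2}.
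\end{rem}

\end{document}
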